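# SYZYGIES OF FAT POINTS AND LINEAR SUBSPACES OF $P^r$

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $x_1,\dots,x_n$ be distinct points of $P^r$ over an algebraically closed field of characteristic 0, and let $m_1,\dots,m_n$ be positive integers. The forms vanishing to order at least $m_i$ at each $x_i$ make up the ideal $I_Z$ of the *fat point scheme* $Z=\sum m_ix_i$. We say that $Z$ has property $N_{d,0}$ if it imposes independent conditions on forms of degree $d$. It has property $N_{d,1}$ if, in addition, $I_Z$ is generated in degrees $\le d$. It has property $N_{d,2}$ if, in addition, the relations among the generators are generated in degrees $\le d+1$, and so on.

For a linear subspace $L\subset P^r$ put $Z_L=\sum_{x_i\in L}m_ix_i$ and $w(L)=\sum_{x_i\in L}m_i$. Two kinds of results connect the numbers $w(L)$ with the properties $N_{d,p}$.

The first concerns simple points and $d=2$. Green and Lazarsfeld [GL] proved that $2r+1-p$ points in linearly general position have property $N_{2,p}$. For points in arbitrary position they conjectured that a failure is always inherited from a subspace: there should be an $L$ with $w(L)\ge 2\dim L+2-p$ such that $Z_L$ already fails. Green [G] deduced this from his linear syzygy theorem.

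The second allows any degree and any multiplicities, but only $p=0$. This is Segre's bound: if $n\geq 2$ and $w(L)\le d\dim L+1$ for all $L$ of positive dimension, then $Z$ has property $N_{d,0}$. It was proved for points in linearly general position by Catalisano, Trung and Valla [CTV], conjectured in general by Trung and by Fatabbi and Lorenzini [FL], and established by Nagel and Trok [NT]. It gives no information once some subspace violates the inequality, even if the points of that subspace impose independent conditions.

In this paper we solve the problem of Green and Lazarsfeld for all degrees and all multiplicities. Our main result (Theorem 5.2) gives the following.

> *Let $d\ge1$, $0\le p\le r$ and $\sum m_i\le dr+1-p$. If $Z$ fails $N_{d,p}$, then there is a proper linear subspace $L$ with $w(L)\ge d\dim L+2-p$ such that $Z_L$ fails $N_{d,p}$.*

The constants are optimal. The theorem also computes the amount of failure, by inclusion and exclusion over such subspaces. A consequence is a Segre bound for each step of the free resolution (Corollary 5.3). For example, if $n\ge2$, then $I_Z$ is generated in degrees at most
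$$\max_{\dim L\ge1}\ \Big\lceil \frac{w(L)}{\dim L}\Big\rceil .$$

Several other special cases have been considered before. Eisenbud and Koh [EK] showed that $dr$ simple points, at most $d\dim L$ of which lie in any $L$ of positive dimension, are cut out scheme-theoretically by forms of degree $d$. For simple points and $p=0$ the statement displayed above follows from the splitting theorem of Lovitz and Petrov [LP]. For double points and $p=0$ it contains the bound on minimally Terracini sets conjectured in [BB]. Inclusion–exclusion formulas for the Hilbert function of general fat points appear in [BDP]. To our knowledge the general theorem, and its numerical consequence for $p\ge1$, are new. Note that [NT] holds in any characteristic, while our argument needs characteristic 0.

The proof represents a point of $P^r$ as the kernel of an $r\times(r+1)$ matrix. The matrices with a given vector in their kernel form a linear subspace, so $Z$ becomes an arrangement of subspaces with multiplicities. The regularity of such an arrangement is controlled by $\sum m_i$ alone, as one sees by the method of Derksen and Sidman [DS1], [DS2] and Conca and Herzog [CH]. On the other hand, a form of degree $d$ becomes a polynomial of degree $dr$ in the matrix entries, and a section of $\Omega^p(p+d)$ becomes a covariant of degree $dr-p$. Comparing these degrees gives the theorem. The same argument applies to every Schur functor of the universal quotient bundle, and to Grassmannians and their products.

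## §1. Fat points and homogeneous bundles.

**1.1.** Let $k$ be the ground field, $U$ a vector space of dimension $r+1\ge2$, and $P^r=P(U)$ the space of lines in $U$. Put $V=U^*$ and $S={\rm Sym}\,V$. Let $Z=\sum m_ix_i$ be as above and $N=\{1,\dots,n\}$. For $A\subset N$ put
$$Z_A=\sum_{i\in A}m_ix_i,\qquad w(A)=\sum_{i\in A}m_i .$$
For $A\ne\emptyset$ let $s(A)$ be the dimension of the projective span of the points $x_i$, $i\in A$. These spans will be called the *flats* of $Z$. We always regard $Z_A$ and $Z_L$ as fat point schemes in $P^r$, and we write $\mathcal I_Z$ for the ideal sheaf of $Z$.

**1.2.** Let $Q=(U\otimes\mathcal O)/\mathcal O(-1)$ be the universal quotient bundle. It has rank $r$ and determinant $\mathcal O(1)$. For a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_r\ge0)$ let $E=S_\lambda Q$ be the corresponding Schur functor. This bundle is globally generated, and $H^1(E)=0$ by Bott's theorem, see [W]. Hence
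$$H^1(E\otimes\mathcal I_{Z_A})={\rm Coker}\Big\{H^0(E)\to\bigoplus_{i\in A}E/\mathcal I_{x_i}^{m_i}E\Big\}.\tag{1.1}$$
For $B\subset A$ we get a surjective restriction map $H^1(E\otimes\mathcal I_{Z_A})\to H^1(E\otimes\mathcal I_{Z_B})$.

For $0\le s\le r$ we denote by
$$e_s=e_s(\lambda)=\lambda_{r-s+1}+\dots+\lambda_r$$
the sum of the $s$ smallest parts of $\lambda$. Thus $e_0=0$ and $e_r=|\lambda|$.

**1.3. Proposition.** *a) If $m\le\lambda_r+1$, then $H^1(E\otimes\mathcal I_x^m)=0$ for every point $x$.*

*b) Suppose that $s=s(A)\ge1$ and that the points $x_i$, $i\in A$, lie on a rational normal curve $C$ of degree $s$ in their span. If $w(A)\ge e_s+2$, then $H^1(E\otimes\mathcal I_{Z_A})\ne0$.*

*Proof:* a) The bundle $E(-\lambda_r)$ is again a Schur functor of $Q$, so it is globally generated. Forms of degree $\lambda_r$ realize all jets of order $\lambda_r$ at $x$. Taking products, we see that the map in (1.1) is surjective.

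b) On $C\cong P^1$ we have $Q|_C\cong\mathcal O^{\,r-s}\oplus\mathcal O_{P^1}(1)^{s}$. The weight $\lambda$ of the Schur functor gives a direct summand $\mathcal O_{P^1}(e_s)$ of $E|_C$. The scheme $Z_A\cap C$ is a divisor of degree $w(A)$. If the map in (1.1) is surjective, then this divisor imposes independent conditions on $H^0(\mathcal O_{P^1}(e_s))$, and so $w(A)\le e_s+1$. ∎

**1.4.** Let $d\ge1$ and $0\le p\le r$. In terms of graded Betti numbers, $Z$ has *property* $N_{d,p}$ if $H^1(\mathcal I_Z(d))=0$ and
$${\rm Tor}_i^S(S/I_Z,k)_{i+j}=0\qquad\text{for } 1\le i\le p,\ \ j\ge d.$$
For simple points, $N_{2,p}$ is the property $N_p$ of [GL]. Consider the bundle
$$E_{d,p}=\Omega^p_{P^r}(p+d)\cong(\Lambda^{r-p}Q)(d-1).$$
It equals $S_\lambda Q$, where $\lambda$ has $r-p$ parts equal to $d$ and $p$ parts equal to $d-1$. For this partition
$$e_s=ds-\min(p,s).\tag{1.2}$$
The next statement is the usual description of syzygies by vector bundles, cf. [GL].

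**1.5. Proposition.** *The scheme $Z$ has property $N_{d,p}$ if and only if $H^1(E_{d,p}\otimes\mathcal I_Z)=0$. If $H^1(\mathcal I_Z(d))=0$ and $p\geq 1$, then*
$$H^1(E_{d,p}\otimes\mathcal I_Z)\cong{\rm Tor}^S_p(S/I_Z,k)_{p+d}.$$

*Proof:* Let $p\ge1$. The Koszul complex identifies ${\rm Tor}_p(S/I_Z,k)_{p+d}={\rm Tor}_{p-1}(I_Z,k)_{p+d}$ with the cokernel of
$$\Lambda^pV\otimes H^0(\mathcal I_Z(d))\to H^0(\Omega^{p-1}(p+d)\otimes\mathcal I_Z).$$
Tensor the exact sequence $0\to E_{d,p}\to\Lambda^pV\otimes\mathcal O(d)\to\Omega^{p-1}(p+d)\to0$ with $\mathcal I_Z$. We find that this cokernel is the kernel of
$$H^1(E_{d,p}\otimes\mathcal I_Z)\to\Lambda^pV\otimes H^1(\mathcal I_Z(d)).$$
This proves the second assertion and the "only if" part of the first, the case $p=0$ being the definition.

Conversely, let $H^1(E_{d,p}\otimes\mathcal I_Z)=0$. Exterior multiplication gives surjections $U\otimes E_{d,i}\to E_{d,i-1}$. So (1.1) shows that $H^1(E_{d,i}\otimes\mathcal I_Z)=0$ for all $i\le p$. In particular $H^1(\mathcal I_Z(d))=0$. Thus $I_Z$ is $(d+1)$-regular, which gives the required vanishing for $j>d$. The vanishing for $j=d$ follows from the second assertion. ∎

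## §2. Deletion complexes of subspace arrangements.

**2.1.** Suppose that we are given modules $M_A$, $A\subset N$, and compatible restriction maps $M_A\to M_B$ for $B\subset A$. Their *deletion complex* $C^\bullet(M)$ is
$$0\to M_N\to\bigoplus_iM_{N-\{i\}}\to\bigoplus_{i<j}M_{N-\{i,j\}}\to\dots\to M_\emptyset\to0,$$
with $M_N$ in degree 0 and the usual alternating signs.

Fix $i\in N$. Let $C'$ and $C''$ be the deletion complexes of the systems $M_{A\cup\{i\}}$ and $M_A$, where $A\subset N-\{i\}$. Up to a shift, $C^\bullet(M)$ is the cone of the restriction map $C'\to C''$. This gives the following.

**2.2. Lemma.** *If the maps $M_{A\cup\{i\}}\to M_A$ are surjective for all $A\subset N-\{i\}$, then $C^\bullet(M)$ is quasi-isomorphic to the deletion complex of their kernels.*

**2.3.** Let $R$ be a polynomial ring over $k$ with the standard grading and maximal homogeneous ideal $\mathfrak m$. Recall that a finitely generated graded module $M$ is *$t$-regular* if $H^j_{\mathfrak m}(M)_e=0$ whenever $e+j>t$. This is equivalent to ${\rm Tor}_j^R(M,k)_e=0$ for $e-j>t$. The zero module is $t$-regular for all $t$.

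Let $J_1,\dots,J_n$ be ideals generated by linear forms. They may coincide, be zero, or equal $\mathfrak m$. Given integers $m_i\ge0$, put $w=\sum m_i$ and
$$P_A={\rm Coker}\Big\{R\to\bigoplus_{i\in A}R/J_i^{m_i}\Big\},\tag{2.1}$$
where $J_i^0=R$. The projections give surjective restriction maps $P_A\to P_B$.

The next proposition is a version with multiplicities of the regularity bound of Derksen and Sidman [DS1], [DS2]. We prove it by the induction used there and in [CH].

**2.4. Proposition.** *The module $P=P_N$ is $(w-2)$-regular.*

*Proof:* We use induction on $w+\dim R$. If at most one $m_i$ is positive, then $P=0$. So we may assume $w\ge2$. If $R=k$, then $P$ lies in degree 0 and the assertion is clear. If $\sum J_i\ne\mathfrak m$, then $P$ is extended from a module of the same kind over a polynomial ring in fewer variables, and we are done by induction. So let $\sum J_i=\mathfrak m\neq 0$.

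Put $T=H^0_{\mathfrak m}(P)$, and choose a linear form $\ell\neq0$ which is a non-zero-divisor on $P/T$. The module $P/\ell P$ has the form (2.1) over $R/(\ell)$, with the same $m_i$. Hence it is $(w-2)$-regular. The kernel of $\ell$ on $P$ has finite length, so for $j\ge1$ there are exact sequences
$$H^{j-1}_{\mathfrak m}(P/\ell P)_{e+1}\to H^j_{\mathfrak m}(P)_e\xrightarrow{\ \ell\ }H^j_{\mathfrak m}(P)_{e+1}.$$
The first term is zero when $e+j>w-2$. Since $H^j_{\mathfrak m}(P)$ vanishes in large degrees, we get $H^j_{\mathfrak m}(P)_e=0$ in this range.

It remains to show that $T_e=0$ for $e\ge w-1$. Let $a\in T_e$. Its image in $P/\ell P$ lies in $H^0_{\mathfrak m}(P/\ell P)_e=0$. So $a=\ell b$, and $b\in T_{e-1}$ by the choice of $\ell$.

We may omit the indices with $m_i=0$ from the start, so assume that all $m_i$ are positive. Let $P^{(i)}$ be the module obtained by lowering $m_i$ by one. It is $(w-3)$-regular by induction. As $e-1>w-3$, the image of $b$ in $P^{(i)}$ is zero. The kernel of $P\to P^{(i)}$ is a quotient of $J_i^{m_i-1}/J_i^{m_i}$, so $J_ib=0$. This holds for every $i$. Therefore $\mathfrak mb=0$ and $a=0$. ∎

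**2.5. Proposition.** *If $J_1+\dots+J_n=\mathfrak m$, then the deletion complex of the modules $P_A$ is exact in all degrees $e\ge w-1$.*

*Proof:* The kernel of $P_{A\cup\{i\}}\to P_A$ is a quotient of $R/J_i^{m_i}$. By Lemma 2.2 the cohomology of $C^\bullet(P)$ is annihilated by $J_i^{m_i}$ for every $i$. So it has finite length, and there is a spectral sequence of graded modules
$$E_1^{a,b}=H^b_{\mathfrak m}(C^a(P))\ \Longrightarrow\ H^{a+b}(C^\bullet(P)).$$
By Proposition 2.4 each $P_A$ is $(w-2)$-regular. Hence all terms $E_1^{a,b}$ vanish in degrees $e\ge w-1$. ∎

## §3. Sections as covariants of matrices.

**3.1.** Let $F$ be a vector space of dimension $r$ and $G=GL(F)$. The group $G$ acts by composition on the affine space $Y={\rm Hom}(U,F)$, whose coordinate ring is
$$R={\rm Sym}(U\otimes F^*).$$
Let $u_i\in U$ represent $x_i$, and let $J_i\subset R$ be the ideal generated by $u_i\otimes F^*$. It is the ideal of the linear subspace $Y_i=\{\varphi:\varphi(u_i)=0\}$. The modules $P_A$ defined by these ideals and the multiplicities of $Z$ are rational $G$-modules.

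Fix $E=S_\lambda Q$. For a rational $G$-module $M$ put
$$\Phi(M)=(M\otimes S_\lambda F)^G={\rm Hom}_G(S_\lambda F^*,M).$$
The functor $\Phi$ is exact, since $k$ has characteristic 0.

**3.2. Proposition.** *There is an isomorphism $H^0(E)\cong\Phi(R)$ which takes $H^0(E\otimes\mathcal I_{x_i}^m)$ onto $\Phi(J_i^m)$ for all $i$ and $m$. It induces exact sequences*
$$0\to\Phi(P_A)\to H^1(E\otimes\mathcal I_{Z_A})\to\bigoplus_{i\in A}H^1(E\otimes\mathcal I_{x_i}^{m_i})\to0\tag{3.1}$$
*compatible with the restriction maps.*

*Proof:* Let $Y^\circ\subset Y$ be the set of surjective maps, and let $\pi:Y^\circ\to P^r$ send $\varphi$ to its kernel. A point of $\pi^{-1}(x)$ is the same as an isomorphism $Q_x\cong F$. Thus $\pi$ is the frame bundle of $Q$, and sections $\sigma$ of $S_\lambda Q$ correspond to $G$-equivariant morphisms $f:Y^\circ\to S_\lambda F$. The complement of $Y^\circ$ has codimension 2, so each such $f$ extends to $Y$. This gives $H^0(E)\cong\Phi(R)$.

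Over a neighborhood $W$ of $x_i$ on which $Q$ is trivial, we have $\pi^{-1}(W)=W\times G$ and $f(x,g)=g\cdot\sigma(x)$. Hence $\sigma$ vanishes to order $m$ at $x_i$ if and only if $f$ vanishes to order $m$ along $\pi^{-1}(x_i)$. This fiber is a dense open subset of $Y_i$, and the ideal $J_i^m$ is primary. So the condition means that the components of $f$ lie in $J_i^m$.

By the exactness of $\Phi$, the space $\Phi(R/J_i^{m_i})$ is the image of $H^0(E)$ in $E/\mathcal I_{x_i}^{m_i}E$. Likewise $\Phi(P_A)$ is the cokernel of the map from $H^0(E)$ to the direct sum of these images. Comparison with (1.1) gives (3.1). ∎

**3.3.** The points need not span $P^r$. Let $U'\subset U$ be the span of the $u_i$, of dimension $s+1$, and choose a complement $U''$. Then $R=R'\otimes R''$, where
$$R'={\rm Sym}(U'\otimes F^*),\qquad R''={\rm Sym}(U''\otimes F^*).$$

**3.4. Lemma.** *Let $M$ be a $G$-module which is a subquotient of a direct sum of copies of $R'_e$. If $e<e_s(\lambda)$, then $\Phi(M\otimes R'')=0$.*

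*Proof:* The module $M$ is a direct sum of modules $S_\mu F^*$, where $\mu$ is a partition of $e$. Also $R''\cong({\rm Sym}\,F^*)^{\otimes(r-s)}$. Suppose that $S_\lambda F^*$ occurs in $S_\mu F^*\otimes R''$. By Pieri's rule $\lambda$ is obtained from $\mu$ by adding $r-s$ horizontal strips, hence at most $r-s$ boxes in each column. Therefore
$$|\lambda|-e\le\lambda_1+\dots+\lambda_{r-s},$$
that is, $e\ge e_s(\lambda)$. ∎

## §4. Reduction to linear subspaces.

In this section $E=S_\lambda Q$ for an arbitrary partition $\lambda$.

**4.1. Theorem.** *Let the points $x_1,\dots,x_n$ span a subspace of dimension $s$, and suppose that $\sum m_i\le e_s(\lambda)+1$. Then the deletion complex*
$$0\to H^1(E\otimes\mathcal I_Z)\to\bigoplus_iH^1(E\otimes\mathcal I_{Z_{N-\{i\}}})\to\bigoplus_{i<j}H^1(E\otimes\mathcal I_{Z_{N-\{i,j\}}})\to\cdots$$
*is exact.*

*Proof:* If $n=1$, then $s=0$ and $m_1=1$, and all terms vanish by Proposition 1.3 a). Let $n\ge2$ and $w=\sum m_i$. It suffices to show that the outer terms of (3.1) have exact deletion complexes.

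The system on the right of (3.1) is a direct sum of $n$ systems. The $i$-th of them has the value $H^1(E\otimes\mathcal I_{x_i}^{m_i})$ if $i\in A$ and the value 0 otherwise. For this system, deleting an index $j\ne i$ is an isomorphism. So its deletion complex is exact by Lemma 2.2.

For the system on the left we use the notation of n. 3.3. Each $J_i$ is extended from an ideal $J_i'$ of $R'$, and $\sum J'_i$ is the maximal homogeneous ideal of $R'$. Let $P'_A$ be the corresponding modules (2.1). Then $P_A=P'_A\otimes R''$, and so
$$H^j\big(\Phi(C^\bullet(P))\big)=\Phi\big(H^j(C^\bullet(P'))\otimes R''\big).$$
By Proposition 2.5 the module $H^j(C^\bullet(P'))$ is concentrated in degrees $e\le w-2<e_s(\lambda)$. Its component of degree $e$ is a subquotient of a direct sum of copies of $R'_e$. Lemma 3.4 shows that the right hand side is zero. ∎

**4.2.** Call a flat $L$ of $Z$ *heavy* for $E$ if
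$$w(L)\ge e_{\dim L}(\lambda)+2.$$
In particular, each point of multiplicity at least 2 is a heavy flat.

**4.3. Theorem.** *Let $Z$ be any fat point scheme, and let $L_1,\dots,L_t$ be its maximal heavy flats for $E$.*

*a) The restriction map*
$$H^1(E\otimes\mathcal I_Z)\to\bigoplus_{j=1}^tH^1(E\otimes\mathcal I_{Z_{L_j}})$$
*is injective.*

*b) Writing $L_T=\bigcap_{j\in T}L_j$, we have*
$$h^1(E\otimes\mathcal I_Z)=\sum_{\emptyset\ne T\subset\{1,\dots,t\}}(-1)^{|T|-1}\,h^1(E\otimes\mathcal I_{Z_{L_T}}).$$

*Proof:* Put $N_j=\{i:x_i\in L_j\}$. Let $A$ be a non-empty subset of $N$ contained in no $N_j$. Its span is not heavy, so $w(A)\le e_{s(A)}+1$. Thus Theorem 4.1 applies to $Z_A$.

a) Let $\xi$ be in the kernel. We show by induction on $|A|$ that its restriction $\xi_A$ is zero. This is clear if $A$ is empty or lies in some $N_j$. Otherwise $\xi_A$ is determined by the classes $\xi_{A-\{i\}}$, by Theorem 4.1, and these are zero. Taking $A=N$ gives $\xi=0$.

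b) Put $h(A)=h^1(E\otimes\mathcal I_{Z_A})$ and $\chi(A)=\sum_{B\subset A}(-1)^{|A-B|}h(B)$. By Möbius inversion $h(A)=\sum_{B\subset A}\chi(B)$. The number $\chi(A)$ is the Euler characteristic of the deletion complex for $Z_A$. It vanishes unless $A$ is non-empty and lies in some $N_j$. For such an $A$, the sum of $(-1)^{|T|-1}$ over the non-empty $T$ with $A\subset\bigcap_{j\in T}N_j$ equals 1. Multiplying by $\chi(A)$ and summing over $A$ gives the formula. ∎

For $E=\mathcal O(d)$ the theorem describes the identities among powers of linear forms. In two variables this is the classical lemma of Jordan.

**4.4. Corollary.** *Let $u_1,\dots,u_n\in U$ be non-zero and pairwise non-proportional, and let $1\le m_i\le d+1$. Every identity*
$$\sum_i g_i\,u_i^{\,d+1-m_i}=0,\qquad g_i\in S^{m_i-1}U,$$
*is a sum of identities of the same form, each supported on a set $A$ with $w(A)\ge d\,s(A)+2$.*

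*Proof:* By apolarity, the annihilator of $H^0(\mathcal I_{x_i}^{m_i}(d))$ in $S^dU$ is $u_i^{d+1-m_i}S^{m_i-1}U$. By (1.1) the identities supported on $A$ form the dual space of $H^1(\mathcal I_{Z_A}(d))$. Now dualize Theorem 4.3 a) for $\lambda=(d,\dots,d)$. ∎

**4.5.** Theorem 4.1 extends to a product $X$ of Grassmannians $G(a_\nu,U_\nu)$ of $a_\nu$-dimensional subspaces, $0<a_\nu<\dim U_\nu$. Let $Q_\nu$ be the quotient bundle on the $\nu$-th factor, of rank $r_\nu$, and let $E$ be the external product of bundles $S_{\lambda^\nu}Q_\nu$. A point $x_i\in X$ is a collection of subspaces $U_{i\nu}\subset U_\nu$. Put $s_\nu=\dim\big(\sum_iU_{i\nu}\big)-a_\nu$. *Then the deletion complex of the spaces $H^1(X,E\otimes\mathcal I_{Z_A})$ is exact whenever*
$$\sum_i m_i\le\sum_\nu e_{s_\nu}(\lambda^\nu)+1 .$$

Indeed, $E$ is globally generated and $H^1(E)=0$, as before. Take $Y=\prod{\rm Hom}(U_\nu,F_\nu)$ and $G=\prod GL(F_\nu)$, where $\dim F_\nu=r_\nu$. Let $J_i$ be generated by the spaces $U_{i\nu}\otimes F_\nu^*$. The non-surjective maps in the $\nu$-th factor have codimension $a_\nu+1\ge2$, so Proposition 3.2 holds with the same proof.

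In the proof of Theorem 4.1 take $U'_\nu=\sum_iU_{i\nu}$, whose codimension is $r_\nu-s_\nu$. The cohomology of $C^\bullet(P')$ is now multigraded, and its total degree is less than $\sum_\nu e_{s_\nu}(\lambda^\nu)$. So each component has $\nu$-th degree less than $e_{s_\nu}(\lambda^\nu)$ for some $\nu$, and Lemma 3.4 applies to that factor.

For example, take simple points on a product of projective spaces and $E=\mathcal O(1,\dots,1)$. We find that a minimal linearly dependent set of product tensors has at least $\sum s_\nu+2$ elements. This is the bound on circuits in [LP].

## §5. A Green–Lazarsfeld theorem for fat points.

**5.1.** Fix $d\ge1$ and $0\le p\le r$. By (1.2), a flat $L$ is heavy for $E_{d,p}$ if and only if
$$w(L)\ge d\dim L+2-\min(p,\dim L).\tag{5.1}$$
Write $\beta_{p,p+d}(Z)=\dim{\rm Tor}^S_p(S/I_Z,k)_{p+d}$.

**5.2. Theorem.** *Let $Z$ be a fat point scheme in $P^r$.*

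*a) The scheme $Z$ has property $N_{d,p}$ if and only if $Z_L$ has this property for every flat $L$ satisfying (5.1). If $\sum m_i\le dr+1-p$, then all these flats are proper subspaces of $P^r$.*

*b) Suppose that $Z$ has property $N_{d,0}$ and $p\ge1$. Let $L_1,\dots,L_t$ be the maximal flats satisfying (5.1). Then*
$$\beta_{p,p+d}(Z)=\sum_{\emptyset\ne T\subset\{1,\dots,t\}}(-1)^{|T|-1}\beta_{p,p+d}(Z_{L_T}).$$

*Proof:* By Proposition 1.5, property $N_{d,p}$ is the vanishing of $H^1(E_{d,p}\otimes\mathcal I_Z)$. It passes from $Z$ to each $Z_L$, because the restriction maps are surjective. The converse is Theorem 4.3 a). For $L=P^r$ the inequality (5.1) reads $\sum m_i\ge dr+2-p$, which gives the last assertion of a).

In b) all the schemes $Z_{L_T}$ have property $N_{d,0}$. So the formula follows from Theorem 4.3 b) and Proposition 1.5. ∎

For $d=2$ and simple points, part a) gives Green's theorem [G]. When there are no heavy flats of positive dimension, we obtain a numerical criterion whose case $p=0$ is the theorem of Nagel and Trok [NT].

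**5.3. Corollary.** *Suppose that $n\ge2$, and put*
$$\sigma_p(Z)=\max_L\Big\lceil\frac{w(L)-1+\min(p,\dim L)}{\dim L}\Big\rceil,$$
*where $L$ runs over the flats of positive dimension. Then $Z$ has property $N_{d,p}$ for every $d\ge\sigma_p(Z)$. In particular, for $1\le p\le r$ the $p$-th module in the minimal free resolution of $S/I_Z$ is generated in degrees at most $\sigma_p(Z)+p-1$.*

*Proof:* If $d\ge\sigma_p(Z)$, then no flat of positive dimension satisfies (5.1). So by Theorem 5.2 it is enough to consider a single fat point $m_ix_i$. Let $L$ be the line joining $x_i$ to another point of $Z$. It is not heavy, so $m_i<w(L)\le e_1+1=\lambda_r+1$, where $\lambda$ is the partition of n. 1.4. Now apply Propositions 1.3 a) and 1.5. ∎

**5.4.** The bound of Corollary 5.3 is attained for every $r$, every $p$ and every choice of multiplicities. Let the $n\geq2$ points lie on a rational normal curve of degree $r$. A flat of positive dimension is either $P^r$ or contains only linearly independent points of $Z$. In both cases its points lie on a rational normal curve spanning it. If $1\le d<\sigma_p(Z)$, then one such flat is heavy, and $Z$ fails $N_{d,p}$ by Propositions 1.3 b) and 1.5. Thus $\sigma_p(Z)$ is exactly the least $d\ge1$ for which $Z$ has property $N_{d,p}$.

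Finally, let $d\ge2$ and take $dr+2-p$ simple points on this curve. They fail $N_{d,p}$ by Proposition 1.3 b). A proper subset has no heavy flats, so it has property $N_{d,p}$. Hence the constants in Theorem 5.2 a) cannot be improved.
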